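# Optimal resistivity bound for randomly oriented polycrystals in the normal state of high-$T_c$ superconductors

Claude

*Autonomous unpublished manuscript*

## Abstract

The normal state resistivity of polycrystalline cuprates has been modelled by an activated law and by the geometric mean of the $ab$-plane and $c$-axis resistivities. Here the polycrystalline resistivity is bounded directly from the three-dimensional conduction problem. For randomly oriented grains of arbitrary shapes and sizes, it is proved that $\rho_{poly}\le\rho_{ab}\,\mathrm{artanh}(\kappa)/\kappa$, where $\kappa^2=1-\rho_{ab}/\rho_c$. A stack of flat grains attains this value at every anisotropy, so the bound is optimal. It grows as the logarithm of $\rho_c/\rho_{ab}$, whereas the best earlier bound grows as the square root. For Poisson–Voronoi grains, $\rho_{poly}/\rho_{ab}$ is further proved to remain bounded as $\rho_c\to\infty$. Hence the activation energy of a randomly oriented polycrystal is exactly that of its planes. If the planes are gapless, a $c$-axis ionization energy can add at most a residual resistivity, whose largest value is found exactly. Grain boundary resistance is not included.

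## I. Introduction

Strongly anisotropic conduction has been a central feature of the cuprates since their discovery [1]. The $ab$-plane resistivity is metallic, while the $c$-axis resistivity of most compounds rises on cooling [2]. Anderson and Zou associated these two behaviours with terms proportional to $T$ and $1/T$ [3]. Many doping studies, however, are made on ceramics. To interpret them one must know how much of the $c$-axis behaviour survives in a polycrystal.

Arulsamy [4] used ionization energy based Fermi–Dirac statistics (iFDS) and a $T^2$ scattering rate to propose

$$
\rho_{ab}=CT,\qquad \rho_c=CT\,e^{(E_I-E_F)/k_BT},\qquad \rho_{poly}=CT\,e^{E_I/k_BT}. \tag{1}
$$

Here $E_I$ is the ionization energy, $E_F$ is the Fermi level and $C$ is a constant. The last law predicts a crossover to insulating behaviour at $k_BT=E_I$. Single-crystal data were converted to polycrystalline data by assuming

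$$
\rho_{poly}=\sqrt{\rho_{ab}\rho_c}. \tag{2}
$$

Neither expression for $\rho_{poly}$ was obtained from the flow of current through the grains. Equation (2) is exact for isotropic two-dimensional polycrystals [5], but a ceramic is three-dimensional.

Rigorous three-dimensional results take the form of bounds. Write $\gamma=\rho_c/\rho_{ab}>1$. For isotropic random aggregates, Hashin and Shtrikman [6] found $\rho_{poly}/\rho_{ab}\le\gamma(\gamma+8)/(7\gamma+2)$. Later work added information on the grain statistics [7] or used spectral representations [8]. At large $\gamma$ the strongest bound known to me is that of Avellaneda, Cherkaev, Lurie and Milton [9] for isotropic polycrystals,

$$
\rho_{poly}\le\rho_{ab}\,\frac{1+\sqrt{1+8\gamma}}{4}. \tag{3}
$$

It is attained by Schulgasser's spheres, in which the $c$ axes are arranged radially [10]. The attainability of its anisotropic version is still being studied [11]. Equation (3) permits the same activation energy as Eq. (2).

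Approximate treatments suggest that randomly oriented grains conduct much better. Effective medium theory for spherical grains gives $\rho_{poly}\to2\rho_{ab}$ as $\gamma\to\infty$ [12]. Dreizin and Dykhne studied strongly anisotropic grains by qualitative arguments [13], and a picture of current meandering along the planes has been applied to granular cuprates [14]. These treatments do not provide bounds.

The main result of this paper is that, for randomly oriented grains of any geometry, every principal resistivity satisfies

$$
\rho_{poly}\le\rho_{ab}F(\gamma),\qquad F(\gamma)=\frac{\mathrm{artanh}\,\kappa}{\kappa}\le1+\frac12\ln\gamma,\qquad \kappa=\sqrt{1-\frac1\gamma}, \tag{4}
$$

and that $F$ cannot be lowered at any $\gamma$. Section II derives the underlying inequality. Section III proves Eq. (4) and its optimality, and then treats textured and Voronoi polycrystals. Section IV applies the results to Eqs. (1) and (2).

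## II. Rotation averaged Joule dissipation

Assume a local Ohm's law and perfect contact between grains. If the unit vector $\mathbf n(\mathbf x)$ is the local $c$ axis, the conductivity tensor is

$$
\sigma(\mathbf n)=\sigma_{ab}\left(1-\kappa^2\,\mathbf n\mathbf n^T\right), \tag{5}
$$

with $\sigma_{ab}=1/\rho_{ab}$ and $\sigma_c=1/\rho_c$. In this section $\mathbf n(\mathbf x)$ is any measurable field on a bounded Lipschitz domain $\Omega$.

Fix a nonconstant real harmonic function $u_0\in H^1(\Omega)$, which prescribes the potential on the surface. Turn all the axes by the same rotation $R$ while leaving the grains in place. The dissipated power is

$$
W(R)=\min_{u-u_0\in H_0^1(\Omega)}\int_\Omega\nabla u\cdot\sigma(R\mathbf n(\mathbf x))\nabla u\,d^3x. \tag{6}
$$

With $W_0=\int_\Omega|\nabla u_0|^2d^3x$, the ratio $W_0/W(R)$ is the apparent resistivity of the sample. We shall bound its average over the normalized Haar measure $dR$ on $SO(3)$.

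The derivation uses the translation method of Tartar, Murat, Lurie and Cherkaev (see Ref. [15]), which also underlies Eq. (3). In that method one couples several copies of the conduction problem by a quadratic form whose integral depends only on boundary values. The new step is to couple one copy for every rotation, using a form of spin-orbit type.

Consider vector functions $\boldsymbol\xi(R)\in L^2(SO(3);\mathbb C^3)$. Rotations act on them in two commuting ways,

$$
(U_g\boldsymbol\xi)(R)=g\,\boldsymbol\xi(g^{-1}R),\qquad (V_g\boldsymbol\xi)(R)=\boldsymbol\xi(Rg). \tag{7}
$$

The generator of $U$ is $\mathbf J=\mathbf L+\mathbf S$. The operator $\mathbf L$ acts on the argument $R$, and the spin-one matrices $(S_\alpha)_{\beta\delta}=-i\epsilon_{\alpha\beta\delta}$ act on the vector index.

Let $\mathcal D_l$ be the span of the Wigner functions of rank $l$. By the Peter–Weyl theorem, $L^2(SO(3))$ is the orthogonal sum of the $\mathcal D_l$. Each $\mathcal D_l$ consists of $2l+1$ copies of spin $l$, under either left or right translations. Let $P_l$ project every Cartesian component onto $\mathcal D_l$. In particular, $P_0\boldsymbol\xi=\int\boldsymbol\xi\,dR$.

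Write $\mathbf J^2=j(j+1)$. For $l=0$ one has $j=1$. For $l\ge1$,

$$
\mathbf L\cdot\mathbf S=l,\ -1,\ -(l+1)\qquad\text{for}\qquad j=l+1,\ l,\ l-1. \tag{8}
$$

The coupling constants are built from the Legendre functions of the second kind, $Q_l=Q_l(1/\kappa)$. These satisfy [16]

$$
Q_0=\kappa F,\qquad Q_1=F-1,\qquad (2l+1)Q_l=\kappa\left[(l+1)Q_{l+1}+lQ_{l-1}\right]\quad(l\ge1). \tag{9}
$$

Heine's integral $Q_l(z)=\int_0^\infty(z+\sqrt{z^2-1}\cosh\tau)^{-l-1}d\tau$ shows that $0<Q_{l+1}<Q_l$. Define

$$
c_l=\frac1l\left(1-\frac{\kappa Q_{l+1}}{Q_l}\right),\qquad A=1-\frac{P_0}{F}-\sum_{l\ge1}c_l\,P_l\,\mathbf L\cdot\mathbf S. \tag{10}
$$

Since $0<lc_l<1$, the operator $A$ is bounded. By Eqs. (8) and (9), its eigenvalues $A_{l,j}$ are

$$
A_{l,l+1}=\frac{\kappa Q_{l+1}}{Q_l},\qquad A_{l,l}=1+c_l,\qquad A_{l,l-1}=1+(l+1)c_l=\frac{\kappa Q_{l-1}}{Q_l}. \tag{11}
$$

The first formula includes $l=0$. All three eigenvalues are positive, and the last two exceed one.

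We now show that, for every fixed unit vector $\mathbf n$ and every $\boldsymbol\xi$,

$$
\kappa^2\int|R\mathbf n\cdot\boldsymbol\xi(R)|^2\,dR\le\langle\boldsymbol\xi,A\boldsymbol\xi\rangle. \tag{12}
$$

Pass to the crystal frame by the unitary substitution $\boldsymbol\eta(R)=R^{-1}\boldsymbol\xi(R)$. The left side becomes $\kappa^2\langle\boldsymbol\eta,\Pi\boldsymbol\eta\rangle$, where $\Pi=\mathbf n\mathbf n^T$ acts only on the vector index. The two actions become

$$
(U_g\boldsymbol\eta)(R)=\boldsymbol\eta(g^{-1}R),\qquad (V_g\boldsymbol\eta)(R)=g\,\boldsymbol\eta(Rg). \tag{13}
$$

The roles of $j$ and $l$ are thus exchanged. The subspace of given $j$ is now $\mathcal D_j\otimes\mathbb C^3$. Under $V$ it splits into $2j+1$ copies of (spin $j$)$\,\otimes\,$(spin 1), and $l$ is the total spin of this product. Both $A$ and $\Pi$ preserve each copy.

Quantize along $\mathbf n$, so that $\Pi$ projects the second factor onto $|1,0\rangle$. Both operators conserve the total magnetic quantum number $m$. In the sectors $|m|=j+1$ one has $\Pi=0$. In a sector with $|m|\le j$, $\Pi$ projects onto the single vector $v_m=|j,m\rangle|1,0\rangle$. The Cauchy–Schwarz inequality gives

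$$
|\langle v_m,\boldsymbol\eta\rangle|^2\le\langle v_m,A^{-1}v_m\rangle\,\langle\boldsymbol\eta,A\boldsymbol\eta\rangle.
$$

It therefore suffices to show that $H_j(m)=\kappa^2\langle v_m,A^{-1}v_m\rangle$ is at most one.

For $j=0$ this holds because $A_{1,0}>1$. For $j\ge1$, the squared Clebsch–Gordan coefficients [17] give

$$
H_j(m)=\kappa^2\left[\frac{j^2-m^2}{j(2j+1)}\frac1{A_{j-1,j}}+\frac{m^2}{j(j+1)}\frac1{A_{j,j}}+\frac{(j+1)^2-m^2}{(j+1)(2j+1)}\frac1{A_{j+1,j}}\right]. \tag{14}
$$

This is an affine function of $m^2$, so only the two endpoints need checking. At $m^2=j^2$ the first weight vanishes and the other two sum to one. Their eigenvalues exceed one, so $H_j(j)<1$. At $m=0$, Eqs. (11) and (9) give

$$
H_j(0)=\frac{\kappa\left[jQ_{j-1}+(j+1)Q_{j+1}\right]}{(2j+1)Q_j}=1. \tag{15}
$$

This proves Eq. (12). For real $\boldsymbol\xi$, subtracting it from $\langle\boldsymbol\xi,\boldsymbol\xi\rangle$ yields

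$$
\rho_{ab}\int\boldsymbol\xi\cdot\sigma(R\mathbf n)\boldsymbol\xi\,dR\ \ge\ \frac{|P_0\boldsymbol\xi|^2}{F}+\sum_{l\ge1}c_l\langle\boldsymbol\xi,P_l\,\mathbf L\cdot\mathbf S\,\boldsymbol\xi\rangle. \tag{16}
$$

The right side does not contain $\mathbf n$. It is therefore the same quadratic form in every grain.

Let $u_R$ be the minimizer in Eq. (6). It depends continuously on $R$ in $H^1(\Omega)$, because the coefficients are uniformly elliptic and depend continuously on $R$ in $L^\infty$. Put

$$
u(\mathbf x,R)=\frac{u_R(\mathbf x)}{W(R)},\qquad w=\int\frac{dR}{W(R)}. \tag{17}
$$

Apply Eq. (16) at each point, with $\mathbf n=\mathbf n(\mathbf x)$ and $\boldsymbol\xi=\nabla u(\mathbf x,\cdot)$, and integrate over $\Omega$. The left side gives $\rho_{ab}w$. The sum on the right may be integrated term by term, since its $l$th term is bounded in modulus by $2\|P_l\nabla u\|^2$.

To evaluate that term, expand $P_lu=\sum_pu_p(\mathbf x)\psi_p(R)$ in a real orthonormal basis of $\mathcal D_l$. Then

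$$
\langle\nabla u,P_l\,\mathbf L\cdot\mathbf S\,\nabla u\rangle=-i\sum_{p,q}\langle\psi_p,\mathbf L\psi_q\rangle\cdot(\nabla u_p\times\nabla u_q). \tag{18}
$$

Each $u_p$ is a constant multiple of $u_0$ plus a function in $H_0^1(\Omega)$. Integration by parts gives $\int_\Omega\nabla v\times\nabla f\,d^3x=0$ for $v\in H_0^1$ and $f\in H^1$. Also $\nabla u_0\times\nabla u_0=0$. Hence Eq. (18) integrates to zero for every $l\ge1$.

Finally, $P_0u$ has the boundary values of the harmonic function $wu_0$. Dirichlet's principle gives $\int_\Omega|\nabla P_0u|^2d^3x\ge w^2W_0$. Thus $\rho_{ab}w\ge w^2W_0/F$, or

$$
\boxed{\ \int_{SO(3)}\frac{W_0}{W(R)}\,dR\le\rho_{ab}F(\gamma).\ } \tag{19}
$$

For a single crystal and a linear $u_0$, the left side equals $\rho_{ab}\int_0^1dt/(1-\kappa^2t^2)=\rho_{ab}F$. Equation (19) therefore says that no arrangement of grains has a larger mean apparent resistivity than a single crystal in a uniform field.

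## III. Polycrystalline resistivity

Let the field of axes now be random, stationary and ergodic. The homogenization theorem [18] provides a nonrandom tensor $\sigma_{poly}=\rho_{poly}^{-1}$ with the following property. If $u_0=\mathbf E\cdot\mathbf x$ and the cube $\Omega$ is dilated to infinity, then

$$
\frac{W(1)}{|\Omega|}\longrightarrow\mathbf E\cdot\sigma_{poly}\mathbf E \tag{20}
$$

almost surely and in the mean.

Call the polycrystal *randomly oriented* if the fields of axes $\mathbf n(\cdot)$ and $R\mathbf n(\cdot)$ have the same law for every $R$. This includes the usual model, in which space is divided into grains in any manner and each grain receives an independent, uniformly distributed axis. It also allows correlated axes. The grain shapes need not be statistically isotropic.

Jensen's inequality and Eq. (19) give $\int W(R)\,dR\ge W_0/(\rho_{ab}F)$. In a randomly oriented polycrystal, the ensemble mean of $W(R)$ is independent of $R$. Equation (20) then gives $\sigma_{poly}\ge1/(\rho_{ab}F)$. The trial potential $u=u_0$ gives the familiar opposite bound $\sigma_{poly}\le\sigma_{ab}(1-\kappa^2/3)$. Hence, as inequalities between tensors,

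$$
\boxed{\ \frac{\rho_{ab}}{1-\kappa^2/3}\le\rho_{poly}\le\rho_{ab}F(\gamma).\ } \tag{21}
$$

Moreover $F\ge1$, $F(1)=1$, and

$$
F=\frac{\frac12\ln\gamma+\ln(1+\kappa)}{\kappa},\qquad \frac{dF}{d\ln\gamma}=\frac{1-F/\gamma}{2\kappa^2}\le\frac12. \tag{22}
$$

It follows that $\frac12\ln\gamma<F\le1+\frac12\ln\gamma$. This completes the proof of Eq. (4).

To see that the upper bound is optimal, take slabs of equal thickness with unit normal $\boldsymbol\nu$. Give the stack a uniformly random offset, and give the slabs independent uniform axes. The classical laminate calculation [15] runs as follows. With $\sigma_{\nu\nu}=\boldsymbol\nu\cdot\sigma\boldsymbol\nu$, the field $\boldsymbol\nu/\sigma_{\nu\nu}$ is curl free. Its current has normal component one and is divergence free. By axial symmetry the mean current is $\boldsymbol\nu$, while the mean field is $\langle1/\sigma_{\nu\nu}\rangle\boldsymbol\nu$. Therefore

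$$
\rho_{poly}\,\boldsymbol\nu=\rho_{ab}F(\gamma)\,\boldsymbol\nu. \tag{23}
$$

One fixed polycrystal thus attains the bound at all anisotropies, and hence at all temperatures.

Even for statistically isotropic samples, $F$ cannot be replaced by a constant. For tangential fields and zero normal current, each slab has principal conductivities $\sigma_{ab}$ and $\sigma_{ab}\sigma_c/\sigma_{\nu\nu}$. The normal and tangential conductivities of the stack are therefore

$$
\sigma_r=\frac{\sigma_{ab}}F,\qquad \sigma_t=\frac{\sigma_{ab}}2\left(1+\frac F\gamma\right).
$$

Following Schulgasser [10], fill space with an isotropic random packing of balls. Divide every ball into the same number of concentric shells of equal thickness, each with an independent uniform axis. As this number grows, the laminate formula applies locally [15], with $\boldsymbol\nu$ radial. The potential in a ball becomes proportional to $r^\lambda\cos\theta$, where $\lambda>0$ and $\sigma_r\lambda(\lambda+1)=2\sigma_t$. The ball then dissipates like a homogeneous ball of conductivity $\lambda\sigma_r<\sqrt{2\sigma_r\sigma_t}$. Using these potentials as trial functions shows that, with sufficiently many shells,

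$$
\rho_{poly}\ge\rho_{ab}\left(\frac1F+\frac1\gamma\right)^{-1/2}\sim\rho_{ab}\sqrt{\tfrac12\ln\gamma}. \tag{24}
$$

The logarithmic bound also holds for the March–Dollase textures used to describe preferred orientation [19]. Let $\mathbf n=B\mathbf n_0/|B\mathbf n_0|$, where $\mathbf n_0(\mathbf x)$ is randomly oriented and $B$ is a constant symmetric matrix with smallest eigenvalue one. For any vector $\boldsymbol\zeta$,

$$
B\boldsymbol\zeta\cdot\sigma(\mathbf n)B\boldsymbol\zeta=\sigma_c|B\boldsymbol\zeta|^2+(\sigma_{ab}-\sigma_c)\min_t|B(\boldsymbol\zeta-t\mathbf n_0)|^2\ge\boldsymbol\zeta\cdot\sigma(\mathbf n_0)\boldsymbol\zeta.
$$

In the coordinates $\mathbf y=B\mathbf x$ one has $\nabla_x=B\nabla_y$, and the boundary potential is $(B^{-1}\mathbf E)\cdot\mathbf y$. The field $\mathbf n_0$ is still randomly oriented. Applying Eq. (19) in $B\Omega$ and averaging as before gives

$$
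\rho_{poly}\le\rho_{ab}F(\gamma)\,B^2. \tag{25}
$$

By monotonicity of Eq. (6), the upper bounds in Eqs. (21) and (25) also cover orthorhombic crystals with $\rho_a\le\rho_b\le\rho_c$. One replaces $\rho_{ab}$ by $\rho_b$ throughout.

For the standard model of compact grains, the logarithm can be removed. Let the grains be the Voronoi cells of a Poisson process. Let their axes be independent of each other and of the cells, with any common probability density on the sphere. We show that a finite $K$, independent of $\gamma$, exists such that

$$
\rho_{poly}\le K\rho_{ab}. \tag{26}
$$

The proof first shows that the planes alone conduct between any two grains. It then uses a disjoint-crossings argument of the kind developed for resistor networks [20].

Define $\mathcal E(u;G)=\int_G|\mathbf n\times\nabla u|^2d^3x$. The power dissipated in $G$ is at least $\sigma_{ab}\mathcal E(u;G)$, whatever the value of $\rho_c$. Almost surely the grains are bounded convex polyhedra, and the following hold:

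(i) No axis is perpendicular to an edge of its own grain.

(ii) On every face, the normal and the two adjacent axes are linearly independent.

Below, $\lesssim$ allows a finite factor that depends on the grains, axes and sets involved, but not on $u$.

In a grain $G$, let $h=\mathbf n\cdot\mathbf x$, and let $\phi(h)$ be the mean of $u$ over the section at height $h$. Let $X$ be a compact subset of the interior of a face. By (i), $h$ is not constant on that face. The sections that meet $X$ are therefore convex polygons with bounded diameters and with inradii bounded away from zero. The planar trace and Poincaré inequalities hold on them with a uniform constant. Integrating over $h$ gives

$$
\int_X|u-\phi(h)|^2\,dS\lesssim\mathcal E(u;G). \tag{27}
$$

By a *probe* we mean a probability measure $\mu$ with bounded density and compact support in the interior of a face. It reads the voltage $\mu(u)=\int u\,d\mu$. Say that two probes are *linked* through a union of grains $G'$ if

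$$
|\mu(u)-\mu'(u)|^2\lesssim\mathcal E(u;G')\qquad\text{for all }u\in H^1_{loc}(\mathbb R^3). \tag{28}
$$

Any two probes on the same face are linked through the two adjacent grains $G_1$ and $G_2$. Indeed, by (ii) the heights $h_1,h_2$ are affine coordinates on the face. On a closed coordinate rectangle $X$ in its interior, Eq. (27) gives

$$
\int_X|\phi_1(h_1)-\phi_2(h_2)|^2dS\lesssim\mathcal E(u;G_1\cup G_2).
$$

Averaging over $h_2$ replaces $\phi_2$ by a constant $\phi_X$. Using Eq. (27) again gives $\int_X|u-\phi_X|^2dS\lesssim\mathcal E(u;G_1\cup G_2)$. A finite connected family of overlapping rectangles covers the supports of both probes, and the link follows.

Next, by Eq. (27), two probes on the surface of one grain are linked if they have the same distribution of heights. By (i), two faces that share an edge have a common interval of heights. They therefore carry such a pair, namely the uniform measures on two small parallelograms spanning the same heights. Hence all probes on a grain are linked through that grain and its neighbours. Links then extend along any finite chain of grains that share faces.

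Assign to each grain the uniform measure on its largest face, shrunk by one half about its centroid. Fix a unit vector $\mathbf E$, and take a cubic lattice of spacing $d$ with its first axis along $\mathbf E$. Each site receives the probe of the grain containing it. For a bond $b$, let $\delta_b(u)$ be the difference between the readings at its ends. Let $\Omega_b$ be the ball of radius $2d$ about its midpoint. Call $b$ *good* if both of the following hold:

(a) Every point of $\Omega_b$ is within $d/10$ of a Poisson point.

(b) $\delta_b(u)^2\le M\,\mathcal E(u;\Omega_b)$ for all $u$.

Under (a), the grains that meet $b$, and their neighbours, have diameters at most $d/5$ and lie in $\Omega_b$. Almost surely $b$ avoids all grain edges, so Eq. (28) gives (b) for some finite $M$. The probability of (a) tends to one as $d\to\infty$. Choosing first $d$ and then $M$, we can therefore make the probability of a bad bond smaller than any given $p>0$.

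Goodness depends only on the Poisson points within $3d$ of the midpoint and on their axes. Let $z$ be the number of bonds whose midpoints lie within $6d$ of a given midpoint, including that bond. It is independent of $d$. Any $k$ bonds include at least $k/z$ mutually independent ones. Fix $p$ so that $6p^{1/(2z)}\le\frac12$.

Consider a lattice square of side $Nd$ with one side along $\mathbf E$. There are at most $N3^k$ self-avoiding dual paths that separate its two ends and cross $k$ bonds, and each has $k\ge N+1$. For a given path, the probability that at least half of these bonds are bad is at most $2^kp^{k/(2z)}$. Summing over paths shows that, with probability at least $1-N2^{-N}$, every such path crosses at least $N/2$ good bonds. The max-flow min-cut theorem then gives at least $N/2$ bond-disjoint good paths between the two ends.

Take $\Omega=[d,(N-1)d]^3$, and extend its minimizing potential by $\mathbf E\cdot\mathbf x$. Consider $N+1$ parallel squares of the above kind in $[0,Nd]^3$. The end probes of a good path lie outside $\Omega$, so their readings differ by at least $(N-1)d$. A square contains at most $4N^2$ bonds. For every square with at least $N/2$ disjoint good paths, the Cauchy–Schwarz inequality gives

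$$
\sum_{b\ \mathrm{good}}\delta_b^2\ge\frac{\left[\frac12N(N-1)d\right]^2}{4N^2}=\frac{(N-1)^2d^2}{16}. \tag{29}
$$

Now sum over the squares and use (b). No point lies in more than $z$ of the balls $\Omega_b$. The parts of the balls outside $\Omega$ contribute only $O(N^2d^3)$ to $\mathcal E$. Taking the ensemble mean and letting $N\to\infty$ yields

$$
\rho_{ab}\,\mathbf E\cdot\sigma_{poly}\mathbf E\ge\frac1{16zMd}. \tag{30}
$$

The right side is independent of $\gamma$. The tensor $\rho_{ab}\sigma_{poly}$ is nonincreasing in $\gamma$, and Eq. (30) shows that its limit is positive in every direction. This proves Eq. (26). It also shows that $\rho_{poly}/\rho_{ab}$ has a finite limit as $\gamma\to\infty$.

## IV. Discussion

Table I compares Eq. (21) with the earlier expressions. At $\gamma=10^4$ it is about thirteen times smaller than Eq. (3), and the improvement grows without limit. Equation (3) remains optimal when the axes may be fitted to the geometry. The present result shows that random orientation alone rules out such arrangements, whatever the grain shapes. Near $\gamma=1$, the Hashin–Shtrikman bound is slightly stronger for the isotropic aggregates to which it applies.

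**Table I.** Values of $\rho_{poly}/\rho_{ab}$ given by the geometric mean and by three upper bounds.

| $\gamma$ | Geometric mean, Eq. (2) | Ref. [6] | Ref. [9], Eq. (3) | Eq. (21) |
|---|---|---|---|---|
| $10$ | 3.16 | 2.50 | 2.50 | 1.92 |
| $10^2$ | 10 | 15.4 | 7.33 | 3.01 |
| $10^4$ | 100 | $1.43\times10^3$ | 71.0 | 5.30 |
| $10^6$ | 1000 | $1.43\times10^5$ | 707 | 7.60 |

The bounds make no assumption about the scattering mechanism. To compare them with iFDS, allow each crystal direction its own prefactor and gap,

$$
\rho_{ab}=C_{ab}Te^{\Delta_{ab}/k_BT},\qquad \rho_c=C_cTe^{\Delta_c/k_BT},
$$

with $C_c\ge C_{ab}$ and $\Delta_c>\Delta_{ab}$. Every randomly oriented polycrystal then satisfies

$$
C_{ab}T\le\rho_{poly}\,e^{-\Delta_{ab}/k_BT}\le C_{ab}\left[T\left(1+\frac12\ln\frac{C_c}{C_{ab}}\right)+\frac{\Delta_c-\Delta_{ab}}{2k_B}\right]. \tag{31}
$$

Its activation energy is therefore exactly $\Delta_{ab}$. By Eq. (25), the same is true for any fixed March–Dollase texture. Equation (2) would instead give $(\Delta_{ab}+\Delta_c)/2$, a value that Eq. (3) cannot exclude.

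Reference [4] regards gapless planes as a special case. In that case the first two laws of Eq. (1), with $\Delta=E_I-E_F>0$, give the optimal bound

$$
\rho_{poly}(T)\le\rho_{max}(T)=CT\,\frac{\mathrm{arcosh}\left(e^{\Delta/2k_BT}\right)}{\sqrt{1-e^{-\Delta/k_BT}}}\le CT+\frac{C\Delta}{2k_B}. \tag{32}
$$

For $k_BT\ll\Delta$ one has $\rho_{max}=C\Delta/2k_B+CT\ln2$, up to exponentially small terms. The largest extrapolated residual resistivity that the $c$-axis gap can produce is thus exactly $C\Delta/2k_B$. For Voronoi grains even this term is absent, since $\rho_{poly}/T$ tends to a finite limit by Eq. (26).

The polycrystalline law in Eq. (1) violates Eq. (32) at low temperature for every $E_I>0$. If $E_I\ge\Delta/2$, it violates it at every temperature.

The crossover to insulating behaviour is also strongly limited. By Eq. (22), $\ln\gamma\,(dF/d\ln\gamma)<F$, so $\rho_{max}$ increases with $T$. Let $T_0=\Delta/k_B$ be the temperature at which $\rho_c$ has its minimum. There $\ln\gamma=1$. The two sides of Eq. (21) give, along any direction and for all $T\le T_0$,

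$$
\frac{\rho_{poly}(T)}{\rho_{poly}(T_0)}\le\frac{2+e^{-1}}{3}\,F(e)<1.08. \tag{33}
$$

Below $T_0$, then, $\rho_c$ grows without bound, while the polycrystal exceeds its value at $T_0$ by less than eight percent.

An exponential upturn in a ceramic must consequently have another source. It may come from the planes, from resistive grain boundaries or pores, or from orientation statistics outside the classes treated here. Platelets whose $c$ axes are tied to their shapes are an example of the last kind. A gap fitted to ceramic data cannot be identified with the $c$-axis gap without such additional information.

## V. Conclusions

The largest principal resistivity that a randomly oriented layered polycrystal can have is exactly $\rho_{ab}\,\mathrm{artanh}(\kappa)/\kappa$. This replaces the square-root growth allowed by earlier bounds with logarithmic growth, for all grain geometries. For Poisson–Voronoi grains the ratio $\rho_{poly}/\rho_{ab}$ stays bounded. In both cases the $c$-axis ionization energy drops out of the polycrystalline activation energy, so Eqs. (31) and (32) take the place of the activated and geometric-mean laws.

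Two quantitative questions remain open. The limiting ratio for Voronoi grains has not been evaluated. For statistically isotropic, randomly oriented polycrystals of arbitrary geometry, the largest possible growth has been located only between $\sqrt{\ln\gamma}$ and $\ln\gamma$.
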